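\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\U}{\mathcal U}
\newcommand{\Ot}{\mathcal O_2}
\newcommand{\Oi}{\mathcal O_\infty}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\vt}{\mathbin{\overline\otimes}}

\begin{document}
\title{Perturbations of a non-nuclear C$^*$-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a simple separable non-exact C$^*$-algebra $\U$ which is rigid in the Kadison--Kastler metric in the following sense. Every C$^*$-algebra $B$ sufficiently close to $\U$ satisfies $B\otimes\Ot\cong\U$, and $B$ itself is isomorphic to $\U$ if it is $\Oi$-stable and satisfies the UCT. The main step is to show that the lifting property, and the approximate innerness of completely positive maps, pass from $\U$ to all nearby algebras. We also prove that the weak expectation property is always stable under small perturbations, whereas $K$-homology, the $KK$-class and the UCT are not.
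\end{abstract}

\maketitle

\section{Introduction}

In \cite{KK}, Kadison and Kastler compared two operator algebras on a Hilbert space through the Hausdorff distance between their unit balls, and conjectured that algebras at a small enough distance are spatially isomorphic. For von Neumann algebras, the first non-injective cases were obtained in \cite{CCSSWW} and the conjecture has recently been proved in full \cite{O1}. For C$^*$-algebras it fails without separability \cite{CC}, it holds for separable nuclear algebras \cite{CSSWW}, and its spatial form fails for general separable algebras \cite{O2}. Christensen, Sinclair, Smith and White \cite[Section 7]{CSSW} asked for any separable non-nuclear C$^*$-algebra which is isomorphic to all of its neighbours. We know of no earlier result in this direction, apart from theorems such as those of \cite{Di} on algebras lying between two fixed ones.

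Our main result, Theorem \ref{Main}, gives such an algebra, subject to regularity conditions on the neighbour. We construct a simple separable unital C$^*$-algebra $\U$ containing the full group algebra $C^*(\mathbb F_\infty)$. Every $B$ sufficiently close to $\U$ has $B\otimes\Ot\cong\U$, so $\U$ is isolated among the $\Ot$-stable algebras. Moreover $B\cong\U$ whenever $B$ is $\Oi$-stable and satisfies the universal coefficient theorem (UCT). This is a non-nuclear counterpart of \cite[Corollary 6.5]{CSSW}, which treats Kirchberg algebras satisfying the UCT. It falls short of a complete answer to the question above: both conditions on $B$ are necessary, but we have not shown that they are automatic. Nor do we obtain a spatial isomorphism.

The obstacle outside the nuclear setting is that closeness gives no control over tensor products with arbitrary algebras. Properties which are expressed by tensor norms, such as the lifting property, therefore have no evident reason to pass to close algebras. We overcome this in two steps. First, a theorem of Christensen and Evans \cite{CE} shows that certain bimodules are rigid, and weak containment of a rigid bimodule does survive a perturbation. Second, $\U$ has so many representations that every bimodule can be reached from rigid ones. The outcome is Theorem \ref{Stable}, an unconditional stability theorem for a class of algebras which we call saturated. The methods of Kirchberg and Phillips (see \cite{Ro}) then classify the $\Ot$-stable saturated algebras. The rigidity argument also shows that the weak expectation property is stable for all C$^*$-algebras (Theorem \ref{WEP}).

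The UCT hypothesis leads to another problem from \cite{CSSW}. Question 7.2 there asks whether close algebras have naturally isomorphic Ext semigroups, and how $KK$-theory behaves. Theorem \ref{KHom} gives a negative answer: there are arbitrarily close separable algebras of which exactly one satisfies the UCT. Thus no general principle can remove this hypothesis from Theorem \ref{Main}.

Section \ref{Sat} defines saturation and constructs $\U$. Section \ref{Tech} contains the results on bimodules, which are used in Section \ref{Stab} to prove stability of saturation. The isomorphism theorem is in Section \ref{Class}, and Section \ref{Kh} deals with $K$-homology. Some questions are listed in Section \ref{Q}.

\section{Saturation and Perturbations}\label{Sat}

We write $\otimes$ for the minimal tensor product, cp for completely positive, and ucp for unital completely positive. A von Neumann algebra is called \emph{separable} if its predual is. A \emph{generating representation} $\rho:A\to N$ is a unital $^*$-homomorphism from a C$^*$-algebra onto a weakly dense subalgebra of a von Neumann algebra. We use the same letter for the normal surjection $A^{**}\to N$. An algebra $A$ is \emph{$D$-stable} if $A\cong A\otimes D$. Standard facts about $\Ot$, $\Oi$ and purely infinite algebras are taken from \cite{Ro}.

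For C$^*$-subalgebras $A,B$ of a C$^*$-algebra, $d(A,B)$ denotes the Hausdorff distance between their unit balls. We shall use the solution of the von Neumann algebra problem.

\begin{theorem}[\cite{O1}]\label{vN}
For each $\varepsilon>0$ there is $\delta>0$ such that any two unital von Neumann algebras on a Hilbert space at distance less than $\delta$ are conjugate by a unitary $u$ with $\|u-1\|<\varepsilon$.
\end{theorem}

Say that unital C$^*$-algebras $A$ and $B$ are \emph{in common position within $\gamma$} if $B$ is a unital subalgebra of $M=A^{**}$, the inclusion extends to an isomorphism $B^{**}\to M$, and $d(A,B)<\gamma$. Two such algebras have the same generating representations, namely the normal surjections defined on $M$.

\begin{proposition}\label{Position}
For each $\gamma>0$ there is $\delta>0$ with the following property. If $A$ is unital and $d(A,B)<\delta$, then an isomorphic copy of $B$ is in common position with $A$ within $\gamma$.
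\end{proposition}

\begin{proof}
By \cite[Proposition 3.2]{CSSW}, a small unitary conjugation gives $A$ and $B$ the same unit. In the universal representation of $C^*(A,B)$ their weak closures are their biduals, and these are close by \cite[Lemma 5]{KK}. Conjugate $B$ by the unitary of Theorem \ref{vN}.
\end{proof}

Recall that a unital algebra $A$ has the \emph{lifting property} (LP) if every ucp map from $A$ into a quotient C$^*$-algebra has a ucp lift. Kirchberg \cite{Ki} showed that $C^*(\mathbb F_\infty)$ has the LP, and that tensoring with a separable nuclear algebra preserves it. We need the following criterion.

\begin{theorem}[Pisier \cite{Pis}]\label{Pisier}
A separable C$^*$-algebra $A$ has the LP if and only if, for every von Neumann algebra $\mathcal M$, the representations of $A\otimes_{\max}\mathcal M$ which are normal on $\mathcal M$ are jointly faithful.
\end{theorem}

\begin{definition}
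A unital, separable, simple and purely infinite C$^*$-algebra $A$ is \emph{saturated} if the following hold.
\begin{itemize}
\item[(S1)] $A$ has the LP.
\item[(S2)] Every cp map $A\to A$ is a point-norm limit of maps $a\mapsto\sum_{j=1}^m v_j^*av_j$ with $v_j\in A$.
\item[(S3)] For every separable properly infinite von Neumann algebra $N$ there is a generating representation $A\to N$.
\end{itemize}
\end{definition}

Kirchberg algebras satisfy (S1) and (S2), but (S3) rules out nuclearity. The next construction iterates Pimsner's Toeplitz algebras \cite{Pim}, in the spirit of Kumjian \cite{Ku}.

\begin{theorem}\label{Exists}
There is an $\Ot$-stable saturated C$^*$-algebra $\U$ containing $C^*(\mathbb F_\infty)$. In particular $\U$ is not exact.
\end{theorem}

\begin{proof}
Put $A_0=C^*(\mathbb F_\infty)$ and fix a pure state $\omega$ on $\Ot$. Given $A_n$, choose a point-norm dense sequence $(\theta_j)$ of ucp maps $A_n\to A_n$. Let $X_n$ be the direct sum of their GNS correspondences, and let $\mathcal T_n\supseteq A_n$ be its Toeplitz algebra on the Fock module $\mathcal F(X_n)$. The creation operators of the canonical vectors are isometries $t_j\in\mathcal T_n$ with $t_j^*at_j=\theta_j(a)$ for $a\in A_n$.

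Set $A_{n+1}=\mathcal T_n\otimes\Ot$ and $\U=\varinjlim A_n$. The vacuum expectation tensored with $\omega$ maps $A_{n+1}$ onto $A_n$. Composing these gives conditional expectations $E_n:\U\to A_n$ which converge pointwise to the identity. The copies of $\Ot$ form a central sequence, so $\U$ is $\Ot$-stable.

If $\theta:\U\to\U$ is ucp, then $E_n\theta|_{A_n}$ is a limit of maps $t_j^*(\cdot)t_j$. Hence $\theta$ is a point-norm limit of compressions by isometries. Every cp map is a limit of maps $h\theta(\cdot)h$ with $\theta$ ucp and $h\geq0$, so (S2) holds. Taking $\theta$ to be a state shows that each positive $a$ of norm one has a compression $t^*at$ close to $1$. Thus $\U$ is simple and purely infinite.

For (S1), let $\mathcal M$ be a von Neumann algebra. Commuting representations of $\mathcal T_n$ and $\mathcal M$ give a Toeplitz representation of the correspondence $X_n\otimes_{\max}\mathcal M$ over $A_n\otimes_{\max}\mathcal M$. The Fock representation is universal \cite{Pim}. So a faithful representation of $A_n\otimes_{\max}\mathcal M$ on $\cH$ induces a faithful representation of $\mathcal T_n\otimes_{\max}\mathcal M$ on $\mathcal F(X_n)\otimes_{A_n}\cH$. The second is normal on $\mathcal M$ if the first is. By Theorem \ref{Pisier} and induction, each $A_n$ has the LP. A ucp map $\varphi$ from $\U$ into a quotient is the pointwise limit of the liftable maps $\varphi E_n$, and so lifts by \cite{Ar}.

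For (S3), note that $N$ is generated by countably many unitaries, which gives a generating representation of $A_0$ on $\cH_0=L^2(N)$. Induce it along $E_0$ to a representation of $\U$ on $\cH=\overline{\bigcup_n\cH_n}$, where
\[
\cH_{n+1}=(\mathcal F(X_n)\otimes_{A_n}\cH_n)\otimes\cH_\omega .
\]
The projection of $\cH_{n+1}$ onto $\cH_n$ lies in the weak closure of $A_{n+1}$. Indeed, it is the tensor product of the complement of the support of $\mathbb K(X_n)\subseteq\mathcal T_n$ with a rank one projection on $\cH_\omega$.

If $R$ commutes with $\U$, then its compression to $\cH_{n+1}$ commutes with $A_{n+1}$, and so preserves $\cH_n$. By induction all these compressions preserve $\cH_0$, and therefore so does $R$. Since $\cH_0$ is cyclic and $N'$ acts on the induced space, the commutant of $\U$ is a copy of $N'$. Thus $\cH$ is a separable faithful normal $N'$-module with properly infinite commutant. It is therefore isomorphic to $L^2(N)$, and $\U$ generates $N$.
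\end{proof}

\section{Technical Preliminaries}\label{Tech}

An $A$--$D$ \emph{bimodule} is a Hilbert space with commuting unital representations of $A$ and $D^\op$. We write $\cH\prec_A\cG$ for weak containment of the associated representations of $A\otimes_{\max}D^\op$. A cp map $\varphi$ from $A$ into a von Neumann algebra $N$ has a Stinespring bimodule $\cH_\varphi=A\otimes_\varphi L^2(N)$. Every $A$--$N$ bimodule which is normal on the right is spanned by sub-bimodules of this form.

Suppose that $P\subseteq N$ is a unital inclusion of von Neumann algebras \emph{with expectation}, meaning that there is a faithful normal conditional expectation $E:N\to P$. Then $\cH_E\cong L^2(N)$ as an $N$--$P$ bimodule, and this contains $L^2(P)$ as a $P$--$P$ bimodule.

Our source of rigidity is \cite[Theorem 2.1]{CE}, which reads as follows. Let $P\subseteq\mathbb B(\cH)$ be a C$^*$-algebra, let $\pi$ represent $P$ on $\cK$, and let $\delta:P\to\mathbb B(\cH,\cK)$ be a bounded linear map with
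\[
\delta(xy)=\pi(x)\delta(y)+\delta(x)y,\qquad \delta(x)^*\delta(y)\in P'' .
\]
Then $\delta(x)=\pi(x)R-Rx$ for some $R$ in the ultraweakly closed span of $\delta(P)P$.

\begin{lemma}\label{CE}
There is a constant $K$ with the following property. Let $P$ be a von Neumann algebra, $\cK$ a normal $P$--$P$ bimodule, and $T:L^2(P)\to\cK$ a bounded right module map with $\|xT-Tx\|\leq\varepsilon\|x\|$ for $x\in P$. Then there is a bimodule map $W$ with $\|W-T\|\leq K\varepsilon$. The same holds with left and right interchanged.
\end{lemma}

\begin{proof}
Otherwise there are examples $(P_k,\cK_k,T_k)$ with $\varepsilon=1$ in which $T_k$ has distance at least $k$ from the bimodule maps. The maps $x\mapsto xT_k-T_kx$ combine to a bounded derivation on $\prod_kP_k$ satisfying the hypotheses above. It is implemented by a bounded right module map $\bigoplus_kR_k$. Each $T_k-R_k$ is then a bimodule map, so $\|R_k\|\geq k$, a contradiction. For the last statement, pass to conjugate bimodules.
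\end{proof}

\begin{lemma}\label{Rigid}
Let $P\subseteq N$ be an inclusion of separable von Neumann algebras with expectation, let $\cK$ be a normal $N$--$P$ bimodule, and let $\varepsilon<1/(K+2)$. Suppose that $V:L^2(N)\to\cK$ is a contraction with $\|V^*V-1\|\leq\varepsilon$. Suppose also that $V$ intertwines one of the two actions exactly, and the other to within $\varepsilon$ on the unit ball. Then the $N$--$P$ bimodule $L^2(N)$ is contained in a multiple of $\cK$.
\end{lemma}

\begin{proof}
The sub-bimodules of $L^2(N)$ are the spaces $L^2(N)e$ for projections $e\in P'\cap N$. Let $p$ be the largest such projection for which $L^2(N)p$ is contained in a multiple of $\cK$, and suppose that $q=1-p\neq0$.

The map $\xi\mapsto q\xi$ is a non-zero $P$--$P$ bimodule map $L^2(P)\to L^2(N)$. Let $U$ be the partial isometry in its polar decomposition. Lemma \ref{CE} gives a $P$--$P$ bimodule map $W:L^2(P)\to\cK$ with $\|W-VU\|\leq K\varepsilon$. Since $qU=U$, we have $\|qVU\|\geq1-2\varepsilon$, and so $qW\neq0$.

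The formula $\Phi(x)=W^*xW$ defines a normal cp $P$-bimodule map $N\to P$ with $\Phi(q)\neq0$, and $\cH_\Phi\subseteq\cK$. The support $e$ of $\Phi$ lies in $P'\cap N$, and $e\not\leq p$. We obtain a contradiction by showing that $\cH_\Phi\cong L^2(N)e$.

The map $\Phi+E((1-e)\cdot(1-e))$ is faithful, and its value $c$ at $1$ is central in $P$. It therefore equals $cE'$ for a faithful normal conditional expectation $E'$. We have $\Phi=cE'(e\cdot e)$ and $E'(ex)=E'(xe)$ for $x\in N$. Consequently $e\xi=\xi e$ for $\xi$ in the copy of $L^2(P)$ inside $L^2(N)$ determined by $E'$. The map $x\otimes\xi\mapsto xec^{1/2}\xi$ now identifies $\cH_\Phi$ with $L^2(N)e$.
\end{proof}

We can now move weak containment from one algebra to a close one. In the next result $M$ acts normally on the left of each bimodule, so that $\prec_A$ and $\prec_B$ both make sense.

\begin{proposition}\label{Transfer}
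Let $A,B\subseteq M$ be in common position within $\gamma$, where $2\gamma<1/(K+2)$. Let $D$ be a unital C$^*$-algebra, and let $P\subseteq N$ be as in Lemma \ref{Rigid}. Make $\cH=L^2(N)$ an $M$--$D$ bimodule in one of the following ways:
\begin{itemize}
\item[\rm (a)] by a normal surjection $M\to N$ and a generating representation $D\to P$;
\item[\rm (b)] by a normal surjection $M\to P$ and a generating representation $D\to N$.
\end{itemize}
If $\cG$ is an $M$--$D$ bimodule with $\cH\prec_A\cG$, then $\cH\prec_B\cG$.
\end{proposition}

\begin{proof}
There is an isometric $A$--$D$ bimodule map $V$ from $\cH$ into an ultrapower $\cK$ of a multiple of $\cG$. The algebra $M$ acts on $\cK$, though not normally, and $\cK\prec_B\cG$. Approximating elements of $B$ by elements of $A$ gives
\begin{equation}\label{Almost}
\|bV-Vb\|\leq2\gamma\|b\|,\qquad b\in B.
\end{equation}
Replace the action of $M$ on $\cK$ by the normal extension of the action of $B$. By Kaplansky's density theorem, \eqref{Almost} then holds throughout $M$.

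Cut $\cK$ by the central projection $z\in M$ supporting the left action on $\cH$, and by the central projection of $D^{**}$ supporting the right action. The second projection fixes the range of $V$, and $\|(1-z)V\|\leq2\gamma$. We obtain a normal $N$--$P$ bimodule in case (a), and a normal $P$--$N$ bimodule in case (b). Apply Lemma \ref{Rigid} to $zV$, after taking conjugates in case (b). It shows that $\cH$ is contained in a multiple of $\cK$, so $\cH\prec_B\cG$.
\end{proof}

Call a map between separable von Neumann algebras \emph{elementary} if it is an inclusion with expectation, a faithful normal conditional expectation, or of the form $x\mapsto v^*xv$. Isomorphisms count as inclusions. The next lemma shows that these maps generate all the others.

\begin{lemma}\label{Elementary}
Let $\mathcal C$ be a class of normal cp maps between separable properly infinite von Neumann algebras. Suppose that $\mathcal C$ contains the elementary maps between such algebras, and is closed under composition and under normal point-weak$^*$ limits. Then $\mathcal C$ contains every normal cp map between such algebras.
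\end{lemma}

\begin{proof}
A map $\Phi$ is a composition of $\Phi\otimes\id_{\mathbb B(\ell^2)}$ with two elementary maps. So it suffices to build an arbitrary normal cp map $\Phi:N_1\to N_2$ from elementary maps between any separable algebras, using compositions and bounded limits. We can then tensor each step with $\mathbb B(\ell^2)$.

Haagerup's reduction theorem \cite[Theorem 2.1]{HJX} embeds a separable von Neumann algebra $N$, with expectation, in a separable algebra $R$. The algebra $R$ has finite subalgebras $R_n$ with faithful normal expectations converging pointwise $\sigma$-strongly to the identity. Thus $\id_N$ is a limit of compositions of elementary maps
\[
N\to R\to R_n\to R\to N .
\]
Applying this on both sides, we may suppose that $N_1$ and $N_2$ are finite. Passing to $Q=N_1\vt N_2$, we may suppose that $\Phi$ maps $Q$ to itself.

Fix a faithful normal trace $\tau$ on $Q$. Then $\Phi$ is a limit of maps $\Phi(e\cdot e)$, where $e$ is a spectral projection of the density of $\tau\circ\Phi$ for a bounded interval. So we may also suppose that $\tau\circ\Phi$ is dominated by a multiple of $\tau$. In this case $\Phi$ has a normal cp adjoint $\Phi^*$ with respect to $\tau$, and
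\[
\eta(x\oplus y)=\Phi^*(y)\oplus\Phi(x)
\]
is a trace-symmetric normal cp map on $Q\oplus Q$.

Shlyakhtenko's construction \cite{Sh} gives a separable finite algebra $\tilde Q\supseteq Q\oplus Q$, with trace preserving expectation $E$, and a self-adjoint $s\in\tilde Q$ such that $E(sxs)=\eta(x)$ for $x\in Q\oplus Q$. Put $v=\sqrt2\,(1\oplus0)s$. Then $\Phi$ is the composition of the diagonal inclusion $Q\to\tilde Q$, the map $v^*(\cdot)v$, and the trace preserving expectation onto the diagonal copy of $Q$.
\end{proof}

For a generating representation $\rho:A\to N$, let $\Inn(\rho)$ be the point-weak$^*$ closure of the cone of maps $\sum_jv_j^*\rho(\cdot)v_j$ with $v_j\in N$. By Kaplansky's theorem we may take $v_j\in\rho(A)$. We finish with two well known facts.

\begin{lemma}\label{Standard}
Let $\rho:A\to N$ be a generating representation, with $N$ separable.
\begin{itemize}
\item[\rm (i)] A cp map $\varphi:A\to N$ lies in $\Inn(\rho)$ if and only if $\cH_\varphi\prec_AL^2(N)$.
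\item[\rm (ii)] If $B$ has the LP, then every ucp map $B\to N$ is a point-weak$^*$ limit of maps $\rho\varphi_n$ with $\varphi_n:B\to A$ ucp.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\Omega\in L^2(N)$ be the vector of a faithful normal state. If $\varphi\in\Inn(\rho)$, then the functional of the cyclic vector $1\otimes\Omega\in\cH_\varphi$ is a limit of sums of vector functionals of $L^2(N)$.

For the converse, suppose that $a_i\in A$ and $f_i\in N_*$ satisfy $\mathrm{Re}\sum_if_i(\psi(a_i))\geq0$ for all $\psi\in\Inn(\rho)$. We may choose $\Omega$ so that $f_i(x)=\langle x\Omega y_i,\Omega\rangle$ with $y_i\in N$. The element $h=\mathrm{Re}\sum_ia_i\otimes y_i^\op$ has $\langle hv\Omega,v\Omega\rangle\geq0$ for $v\in N$. So $h$ is positive on $L^2(N)$, and hence on $\cH_\varphi$. This gives $\mathrm{Re}\sum_if_i(\varphi(a_i))\geq0$, and the Hahn--Banach theorem applies.

(ii) By Kaplansky's theorem, $N$ is a quotient of the C$^*$-algebra of bounded sequences $(a_n)$ in $A$ for which $\rho(a_n)$ converges $^*$-strongly. Lift to this algebra.
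\end{proof}

\section{Stability of saturation}\label{Stab}

This section contains the main perturbation argument. Nothing is assumed about the second algebra except closeness.

\begin{theorem}\label{Stable}
There is a constant $\gamma_1>0$ such that if $A$ is saturated and $d(A,B)<\gamma_1$, then $B$ is saturated.
\end{theorem}

\begin{proof}
By Proposition \ref{Position} we may suppose that $A,B\subseteq M$ are in common position within $\gamma$, where $\gamma<1/101$ and $2\gamma<1/(K+2)$. The algebra $B$ is separable, simple and purely infinite, by the parts of the proof of \cite[Theorem 6.4]{CSSW} which do not involve nuclearity. It satisfies (S3) because $B^{**}=A^{**}$.

Let $\rho:A\to N$ be generating, with $N$ separable. Conditions (S1) and (S2) and Lemma \ref{Standard}(ii) show that every ucp map $A\to N$ lies in $\Inn(\rho)$. Every cp map into $N$ has the form $h\varphi(\cdot)h$ with $\varphi$ ucp, so all cp maps lie in $\Inn(\rho)$. Lemma \ref{Standard}(i) gives
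\begin{equation}\label{ForA}
\cH\prec_AL^2(N)\quad\text{for every normal $M$--$N$ bimodule }\cH .
\end{equation}
Our first task is to prove the same statement for $B$.

Call a normal cp map $\Phi:N_1\to N_2$ between separable properly infinite algebras \emph{good} if $\Phi\rho_1\in\Inn(\rho_2)$ for all generating representations $\rho_i:B\to N_i$. Normal point-weak$^*$ limits of good maps are clearly good.

Compositions of good maps $\Phi:N_1\to N_2$ and $\Psi:N_2\to N_3$ are good as well. Given $\rho_1$ and $\rho_3$, use (S3) to choose a generating representation $\rho_2:B\to N_2$. Then $\Phi\rho_1$ is a limit of sums of maps $\rho_2(c^*\cdot c)$ with $c\in B$. As $\Psi$ is normal, $\Psi\Phi\rho_1$ is a limit of sums of maps $\Psi\rho_2(c^*\cdot c)$, and these lie in $\Inn(\rho_3)$.

Now let $P\subseteq N$ be an inclusion of separable properly infinite algebras with expectation $E$. Let $\rho_P:M\to P$ and $\rho_N:M\to N$ be normal surjections. The Stinespring bimodule of $E\rho_N$ has the form (a) of Proposition \ref{Transfer}, with $D=P$. That of $\rho_P$, regarded as a map into $N$, has the form (b), with $D=N$. By \eqref{ForA}, Proposition \ref{Transfer} and Lemma \ref{Standard}(i), both $E$ and the inclusion are good. In particular the identity map is good, and hence so are the maps $v^*(\cdot)v$. Lemma \ref{Elementary} shows that every normal cp map is good.

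Let $\rho:B\to N$ be generating, with $N$ separable, and let $\varphi:B\to N$ be cp. The Stinespring representation of $\varphi$ acts on a separable Hilbert space. So $\varphi=\Phi\rho_1$ for a generating representation $\rho_1:B\to N_1$ with $N_1$ separable, and a normal cp map $\Phi$. Both $N_1$ and $N$ are properly infinite since $B$ is purely infinite. Therefore $\varphi\in\Inn(\rho)$, and
\begin{equation}\label{ForB}
\cH\prec_BL^2(N)\quad\text{for every normal $M$--$N$ bimodule }\cH .
\end{equation}

We deduce (S2). Let $\theta:B\to B$ be cp. Any finitely many functionals on $B$ factor through normal functionals on some separable $N$, by way of a generating representation $\rho:B\to N$. Since $\rho\theta\in\Inn(\rho)$, the map $\theta$ lies in the point-weak closure of the convex cone of maps $\sum_jv_j^*(\cdot)v_j$ with $v_j\in B$. By convexity it lies in the point-norm closure.

It remains to prove (S1). Let $\mathcal M$ be a von Neumann algebra and let $t\in B\odot\mathcal M^\op$. Let $\cG$ be the direct sum of all cyclic normal $M$--$\mathcal M$ bimodules, up to isomorphism. By Theorem \ref{Pisier}, $A\otimes_{\max}\mathcal M^\op$ acts faithfully on $\cG$. Maximal tensor products commute with inductive limits. So a countable iteration produces a separable unital subalgebra $D\subseteq\mathcal M$ such that $t\in B\odot D^\op$ and
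\[
A\otimes_{\max}D^\op\to A\otimes_{\max}\mathcal M^\op
\]
is injective. Every $A$--$D$ bimodule is then weakly contained in $\cG$.

Let $\cH$ be a separable $B$--$D$ bimodule, and let $D\to P$ be the generating representation given by its right action. Put $N=P\vt\mathbb B(\ell^2)$ and choose a normal surjection $M\to N$. Applying \eqref{ForB} to $\cH\otimes\ell^2$ and restricting the right action to $D$ gives $\cH\prec_BL^2(N)$. The $M$--$D$ bimodule $L^2(N)$ has the form (a) of Proposition \ref{Transfer}, so $L^2(N)\prec_B\cG$. As $\cH$ was arbitrary,
\[
\|t\|_{B\otimes_{\max}\mathcal M^\op}\leq\|t\|_{B\otimes_{\max}D^\op}\leq\|t\|_{\cG}.
\]
Theorem \ref{Pisier} now shows that $B$ has the LP.
\end{proof}

For the weak expectation property (WEP), Lemma \ref{CE} suffices and saturation is not needed.

\begin{theorem}\label{WEP}
There is a constant $\gamma_2>0$ such that if $A$ has the WEP and $d(A,B)<\gamma_2$, then $B$ has the WEP.
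\end{theorem}

\begin{proof}
After adjoining units, we may suppose that $A,B\subseteq M\subseteq\mathbb B(\cH)$ are in common position within $\gamma<1/(2K)$. Let $\Psi:\mathbb B(\cH)\to M$ be a ucp map which is the identity on $A$. The canonical isometry $V:L^2(M)\to\cH_\Psi$ is an $A$--$M$ bimodule map, so it satisfies \eqref{Almost}.

Extend the left action of $B$ on $\cH_\Psi$ normally to $M$. Lemma \ref{CE} gives a $B$--$M$ bimodule map $W$ with $\|W-V\|<1$. Taking its polar part, we may suppose that $W$ is an isometry. Then $x\mapsto W^*xW$ is a ucp map $\mathbb B(\cH)\to M=B^{**}$ which is the identity on $B$.
\end{proof}

\section{Classification and isomorphism}\label{Class}

We now classify the $\Ot$-stable saturated algebras. The outline is that of Kirchberg's classification of nuclear $\Ot$-stable algebras \cite{Ro}, with (S2) replacing the approximate innerness of nuclear maps.

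Write $A_\infty=\ell^\infty(A)/c_0(A)$, and suppose that $A$ is saturated and $\Oi$-stable. A sum $\sum_jv_j^*av_j$ is approximated by $v^*av$ with $v=\sum_jt_jv_j$, where the $t_j$ are approximately central isometries with orthogonal ranges. Also $\mathbb M_k(A)$ is isomorphic to a corner of $A$. So let $\theta:A_\infty\to\mathbb M_k(A_\infty)$ be induced by a bounded sequence of cp maps, and let $C\subseteq A_\infty$ be separable. Then (S2) gives a row $v\in\mathbb M_{1,k}(A_\infty)$ with
\begin{equation}\label{OneStep}
v^*cv=\theta(c),\qquad c\in C.
\end{equation}

Call a unital $^*$-homomorphism $B\to A_\infty$ \emph{split} if it is induced by ucp maps $\varphi_n:B\to A$ for which there are ucp maps $\psi_n:A\to B$ with $\psi_n\varphi_n\to\id_B$ pointwise in norm.

\begin{lemma}\label{Existence}
If $A$ and $B$ are saturated and $A$ is $\Ot$-stable, then there is a split $^*$-homomorphism $B\to A_\infty$.
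\end{lemma}

\begin{proof}
We first find $\varphi_n$ and $\psi_n$ without asking for multiplicativity. The set of compositions $\psi\varphi$ of ucp maps $B\to A\to B$ is convex. To see this, take Cuntz isometries $s_1,s_2\in A$ and put
\[
\varphi=s_1\varphi_1(\cdot)s_1^*+s_2\varphi_2(\cdot)s_2^*,\qquad
\psi=\lambda\psi_1(s_1^*\cdot s_1)+(1-\lambda)\psi_2(s_2^*\cdot s_2).
\]
Let $\rho_B:B\to N$ be generating with $N$ separable, and use (S3) to choose a generating representation $\rho_A:A\to N$. Lemma \ref{Standard}(ii) gives ucp maps with $\rho_A\varphi_k\to\rho_B$ and $\rho_B\psi_l\to\rho_A$. Then $\lim_k\lim_l\rho_B\psi_l\varphi_k=\rho_B$ in the point-weak$^*$ topology. So $\id_B$ lies in the point-weak closure of our convex set, and hence in its point-norm closure.

Choose ucp maps with $\psi_n\varphi_n\to\id_B$, and let $\varphi:B_\infty\to A_\infty$ and $\psi:A_\infty\to B_\infty$ be the induced maps. By the Schwarz inequality, $\varphi(B)$ lies in the multiplicative domain of $\psi$. Thus $\psi$ restricts to a $^*$-homomorphism from $C=C^*(\varphi(B))$ onto $B$. Let $I$ be its kernel.

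A diagonal argument with a quasicentral approximate unit of $I$ gives a positive contraction $e\in A_\infty\cap C'$ with $\psi(e)=0$ and $ec=c$ for $c\in I$. Choose continuous functions $g_0,g_1:[0,1]\to[0,1]$ with $g_0(0)=1$, $g_1(1)=0$ and $g_1g_0=g_0$. Put $d_i=g_i(e)$. Then $d_1I=0$, and $\psi(d_0cd_0)=\psi(c)$ for $c\in C$.

The cp map $a\mapsto d_1^{1/2}\varphi\psi(a)d_1^{1/2}\otimes1_2$ sends $d_0cd_0$ to $d_1c\otimes1_2$, because $c-\varphi\psi(c)\in I$. Let $v$ implement it on $d_0Cd_0$ as in \eqref{OneStep}. Let $x\in\mathbb M_2(A_\infty)$ have first row $d_0v$ and second row zero. Then
\[
x^*(c\otimes1_2)x=d_1c\otimes1_2,\qquad c\in C.
\]
Expanding $[c\otimes1_2,x]^*[c\otimes1_2,x]$ shows that $x$ commutes with $C\otimes1_2$. It annihilates $I\otimes1_2$, and $(x^*x)x=x$.

As in Blackadar and Cuntz \cite{BC}, it follows that $w=x+(1-x^*x)^{1/2}$ is an isometry. The projection $q=1-ww^*$ commutes with $C\otimes1_2$. It annihilates $I\otimes1_2$, on which $w$ and $w^*$ act as the identity. It acts as a unit on $d_0\otimes e_{22}$, which is annihilated by $w^*$. Therefore
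\[
f(b)=q(\varphi(b)\otimes1_2)
\]
is a unital $^*$-homomorphism into $q\mathbb M_2(A_\infty)q$, with left inverse $a\mapsto\psi(d_0a_{22}d_0)$.

Lift $q$ to projections $q_n\in\mathbb M_2(A)$. The formula for the left inverse shows that they are eventually non-zero. Since $A$ is simple and purely infinite with $K_0(A)=0$, the corners $q_n\mathbb M_2(A)q_n$ are isomorphic to $A$. The coordinate maps of the left inverse are cp and asymptotically unital, so they can be normalised. Hence $f$ is split.
\end{proof}

\begin{lemma}\label{Uniqueness}
Let $A$ be saturated and $\Ot$-stable, and let $B$ be unital and separable. Any two split $^*$-homomorphisms $f_1,f_2:B\to A_\infty$ are unitarily equivalent.
\end{lemma}

\begin{proof}
Compose the left inverses for $f_1$ with the maps inducing $f_2$. This gives a sequence of ucp maps on $A$ carrying $f_1$ to $f_2$. By \eqref{OneStep} there is an isometry $v$ with $v^*f_1(\cdot)v=f_2$. Since $f_2$ is multiplicative, $f_1(b)v=vf_2(b)$ for all $b$. The same holds with the indices reversed.

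Thus the projections $e_{11}$ and $e_{22}$ are each subequivalent to the other in $\mathbb M_2(A_\infty)\cap(f_1\oplus f_2)(B)'$. In particular both are full. Their corners $A_\infty\cap f_i(B)'$ contain unital copies of $\Ot$, so both are properly infinite with trivial $K_0$-class. They are therefore equivalent, which gives the unitary.
\end{proof}

\begin{theorem}\label{Unique}
Every $\Ot$-stable saturated C$^*$-algebra is isomorphic to $\U$.
\end{theorem}

\begin{proof}
Let $A$ and $B$ be two such algebras, and let $(\varphi_n)$ induce a split map $B\to A_\infty$. Apply Lemma \ref{Uniqueness} to pairs of subsequences. It shows that, given a finite set and a tolerance, $\varphi_n$ and $\varphi_m$ are unitarily equivalent to that accuracy for all large $n$ and $m$. After passing to a subsequence and conjugating by unitaries, we may suppose that $\varphi_n$ converges pointwise.

The limit is a unital $^*$-homomorphism $f:B\to A$ with approximate ucp left inverses. Symmetrically we obtain $g:A\to B$. Both $gf$ and $fg$ have approximate ucp left inverses, so Lemma \ref{Uniqueness} makes them approximately unitarily equivalent to the identity maps. Elliott's intertwining argument gives $A\cong B$.
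\end{proof}

To recognise $\Ot$-stability we use a theorem of Dadarlat and Eilers \cite[Section 3]{DE}. If a Cuntz pair $(\varphi,\psi)$ has trivial $KK$-class, then there is a representation $\sigma$ such that $\varphi\oplus\sigma$ and $\psi\oplus\sigma$ are asymptotically unitarily equivalent through unitaries in $1+\mathbb K$.

\begin{proposition}\label{O2}
If $B$ is saturated and $\Oi$-stable, and $KK(B,B)=0$, then $B$ is $\Ot$-stable.
\end{proposition}

\begin{proof}
Fix a finite self-adjoint set $F\subseteq B$ containing $1$. Below, $\approx$ denotes agreement to within an error which can be made arbitrarily small, for all $b\in F$. Apply the theorem to the pair $(\id_B,0)$. We obtain a representation $\sigma$ of $B$ on the standard module $H_B$, and a unitary $u\in1+\mathbb K(B\oplus H_B)$, with
\[
u(b\oplus\sigma(b))\approx(0\oplus\sigma(b))u .
\]

Let $\tau=\id_B^{(\infty)}\oplus0$ act on $H_B\oplus H_B$. We follow Kasparov's absorption argument to find an adjointable isometry $W$ with $W\sigma(b)\approx\tau(b)W$. On $(1-\sigma(1))H_B$, let $W$ be the inclusion into the second summand.

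On $\sigma(1)H_B$, a quasicentral approximate unit provides positive compact operators $h_k$ with $\sum_kh_k^2=1$ strictly, such that $\sum_kh_k\sigma(\cdot)h_k$ is close to $\sigma$ on $F\cdot F$. By (S2), the cp maps $h_k\sigma(\cdot)h_k$ are approximated on $F\cdot F$, with summable small errors, by maps $v_k^*\,\id_B^{(\infty)}(\cdot)\,v_k$ with $v_k$ compact. The column $(v_k)$ is adjointable and almost isometric, and its polar part defines $W$ on this summand. Then $W^*\tau(\cdot)W$ is close to $\sigma$ on $F\cdot F$, which gives the intertwining.

The unitary $1+(1\oplus W)(u-1)(1\oplus W)^*$ approximately intertwines $b\oplus\tau(b)$ and $0\oplus\tau(b)$. It differs from $1$ by a compact operator, and $\tau$ is diagonal. Truncating it gives an integer $n$ and $y\in\mathbb M_{n,n+1}(B)$ with
\[
y^*y\approx1,\qquad yy^*\approx1,\qquad y(b\otimes1_{n+1})\approx(b\otimes1_n)y .
\]

Choose a non-zero projection $r\in\Oi$ of class $(1-n)[1]$. Over $\Oi$ we have $1_n\oplus r\sim1$ and $1_{n+1}\oplus r\sim1_2$. Embed $\Oi$ unitally in $B$ so that $r$ and the entries of the two partial isometries almost commute with $F$. These partial isometries turn $y\oplus r$ into an element satisfying the displayed relations with $n=1$.

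Letting $F$ grow and the errors tend to zero, we obtain a unitary in $\mathbb M_{1,2}(B_\infty\cap B')$. This is a unital copy of $\Ot$ in $B_\infty\cap B'$, so $B$ is $\Ot$-stable.
\end{proof}

We can now prove the main result of the paper.

\begin{theorem}\label{Main}
There is a constant $\gamma_0>0$ with the following property. Let $\U$ and $B$ be C$^*$-subalgebras of a C$^*$-algebra, with $d(\U,B)<\gamma_0$. Then:
\begin{itemize}
\item[\rm (i)] $B$ is saturated, and $B\otimes\Ot\cong\U$;
\item[\rm (ii)] $B\cong\U$ if and only if $B$ is $\Oi$-stable and satisfies the UCT.
\end{itemize}
\end{theorem}

\begin{proof}
The algebra $\U$ has no tracial states, so it has finite length (see \cite[Section 1]{CSSW}). By \cite[Corollary 4.7]{CSSW} there is a constant $L$ with
\[
d(\U\otimes\Ot,B\otimes\Ot)\leq L\,d(\U,B).
\]
For small $\gamma_0$, Theorem \ref{Stable} shows that both $B$ and $B\otimes\Ot$ are saturated. Theorem \ref{Unique} then gives (i).

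For (ii), note that $\U$ is $\Oi$-stable and $KK$-equivalent to zero, so the conditions are necessary. Conversely, \cite[Corollary 5.3]{CSSW} gives $K_*(B)\cong K_*(\U)=0$ when $\gamma_0$ is small. If $B$ satisfies the UCT, then $KK(B,B)=0$. If it is also $\Oi$-stable, then Proposition \ref{O2} and (i) give $B\cong B\otimes\Ot\cong\U$.
\end{proof}

\section{$K$-homology and extensions}\label{Kh}

Here we answer \cite[Question 7.2]{CSSW}. The examples come from the deformation of Pytlik and Szwarc \cite{PS}, which was combined with Fell absorption to produce close algebras in \cite{O2}. We feed it into extensions of the type studied by Haagerup and Thorbj{\o}rnsen \cite{HT}. The obstruction is a ghost projection, as in \cite{HLS}.

\begin{theorem}\label{KHom}
For every $\varepsilon>0$ there are separable unital C$^*$-algebras $A$ and $B$ on a Hilbert space such that $d(\mathbb M_r(A),\mathbb M_r(B))<\varepsilon$ for all $r$, and:
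\begin{itemize}
\item[\rm (i)] $A$ satisfies the UCT;
\item[\rm (ii)] the index map $KK(B,\mathbb C)\to\mathrm{Hom}(K_0(B),\mathbb Z)$ is not surjective.
\end{itemize}
In particular $B$ fails the UCT, and is not $KK$-equivalent to $A$.
\end{theorem}

\begin{proof}
Let $\mathbb F$ be free on $g_1,\dots,g_k$, with regular representation $\lambda$. For $0<t<1$ define a unitary representation $\pi$ on $\ell^2(\mathbb F)$ by $\pi(g_i)=\lambda(g_i)+tq+y_i$. Here $e_{g,h}$ denotes a matrix unit, $q=e_{1,1}$, and
\[
y_i=(\sqrt{1-t^2}-1)(e_{g_i,1}+e_{1,g_i^{-1}})-t\,e_{g_i,g_i^{-1}} .
\]
Each $\pi(g)-\lambda(g)$ has finite rank. Moreover $\sup_g\|\pi(g)-\lambda(g)\|\leq c(t)$, where $c(t)$ is independent of $k$ and tends to $0$ with $t$. See \cite{PS} and \cite[Theorem 4.6]{BOT}, or \cite[Section 3]{O2} for an explicit bound. Fix $t$ small, and then $k$ with $tk>12\sqrt k$.

Independent Haar unitaries converge strongly to $(\lambda(g_i))$ by \cite{CM}, and they form quantum expanders by \cite{Ha}. Since $2\sqrt{2k-1}<3\sqrt k$, a sufficiently sparse subsequence gives representations $u_n$ of $\mathbb F$ on $\mathbb C^{d_n}$ which converge strongly to $\lambda$ and satisfy
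\begin{equation}\label{Expander}
\Big\|\,2\,\mathrm{Re}\sum_iu_n(g_i)\otimes\overline{u_m(g_i)}-2k\,f_{n,m}\Big\|\leq3\sqrt k .
\end{equation}
Here $f_{n,n}$ is the rank one projection onto the canonical invariant vector, and $f_{n,m}=0$ for $n\neq m$. The case $n\neq m$ follows from strong convergence and Fell absorption.

On $\bigoplus_n\ell^2(\mathbb F)\otimes\mathbb C^{d_n}$ put $\rho_0=\bigoplus_n\lambda\otimes u_n$ and $\rho=\bigoplus_n\pi\otimes u_n$. Define
\[
A=\mathbb K+C^*(\rho_0(\mathbb F)),\qquad B=\mathbb K+C^*(\rho(\mathbb F)).
\]
Let $x$ be a matrix over $\mathbb C[\mathbb F]$. The essential norm of $\rho_0(x)$ is $\|\lambda(x)\|$. By strong convergence, that of $\rho(x)-\rho_0(x)$ is at most $\|(\pi\otimes\lambda)(x)-(\lambda\otimes\lambda)(x)\|$. This is at most $2c(t)\|\lambda(x)\|$, because the unitary $\bigoplus_g\pi(g)\lambda(g)^*$ conjugates $\lambda\otimes\lambda$ to $\pi\otimes\lambda$. So the images of $A$ and $B$ in the Calkin algebra are close at all matrix levels, and hence so are $A$ and $B$.

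The algebra $A$ is a split extension of $C^*_r(\mathbb F)$ by $\mathbb K$, so it satisfies the UCT \cite{Cu}. Let $e\in\mathbb K$ be a rank one projection. The splitting gives a homomorphism $K_0(A)\to\mathbb Z$ sending $[e]$ to $1$. Khoshkam's isomorphism $K_0(A)\cong K_0(B)$ \cite[Theorem 5.1]{CSSW} fixes $[e]$, so $K_0(B)$ has such a homomorphism too. To prove (ii), we show that every $\alpha\in KK(B,\mathbb C)$ vanishes on $[e]$.

Let $J=\bigoplus_m\mathbb M_{d_m}$, let $\bar u=\bigoplus_m\overline{u_m}$, and put $D=J+C^*(\bar u(\mathbb F))$. Then $D/J\cong C^*_r(\mathbb F)$. Consider
\[
h=2\,\mathrm{Re}\sum_i\rho(g_i)\otimes\bar u(g_i)\in B\otimes D .
\]
In the block indexed by $(n,m)$, the terms involving $\lambda(g_i)$ have total norm at most $3\sqrt k$, by Fell absorption. Those involving $y_i$ have total norm at most $2(2\sqrt k+1)\leq6\sqrt k$. By \eqref{Expander}, this block of $h$ is within $12\sqrt k$ of $2tk\,q\otimes f_{n,m}$.

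So $tk$ is not in the spectrum of $h$, and $p=\chi_{(tk,\infty)}(h)$ is a projection in $B\otimes D$. Its $(n,m)$ block has rank one if $n=m$, and is zero otherwise. By Fell absorption again, the image of $h$ in $B\otimes(D/J)$ has norm at most $3\sqrt k$. Hence the image of $p$ is zero.

The class $\alpha$ induces maps $K_0(B\otimes E)\to K_0(E)$ which are natural in $E$. Let $z\in K_0(D)$ be the image of $[p]$. It vanishes in $K_0(D/J)$, so it comes from $K_0(J)$. Its image in $K_0(\mathbb M_{d_m})$ is therefore zero for large $m$. But the image of $p$ in $B\otimes\mathbb M_{d_m}$ is a rank one projection, so the image of $z$ is $\alpha([e])$. Thus $\alpha([e])=0$.
\end{proof}

\begin{remark}
Put $A_1=A\otimes C_0(\mathbb R)\otimes\mathbb K$, and define $B_1$ in the same way. These algebras are close, and being stable they have length at most $3$ with length constant $1$. The groups of invertible elements of $\Ext(A_1)$ and $\Ext(B_1)$ are $KK(A,\mathbb C)$ and $KK(B,\mathbb C)$. The index map is surjective on the first group but not on the second. So no isomorphism $\Ext(A_1)\to\Ext(B_1)$ respects the pairing with $K$-theory, which answers \cite[Question 7.2]{CSSW} negatively.
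\end{remark}

\begin{remark}
The projection $p$ does not lie in $B\otimes J$, so $B$ is not exact, while $A$ is. Hence the close algebras $A\otimes\Ot$ and $B\otimes\Ot$ are not isomorphic. The isomorphism in Theorem \ref{Main}(i) is therefore a feature of $\U$, and does not come merely from tensoring with $\Ot$.
\end{remark}

\section{Questions}\label{Q}

By Theorem \ref{Main}(i), a positive answer to the first question would make $\U$ isomorphic to all of its neighbours. Compare \cite[Problem XCIX]{STW}.

\begin{question}
Is every C$^*$-algebra sufficiently close to $\U$ necessarily $\Ot$-stable?
\end{question}

\begin{question}
Can the isomorphism in Theorem \ref{Main}(ii) be spatially implemented when $\U$ and $B$ act on a separable Hilbert space?
\end{question}

Our proof that the LP passes to close algebras uses (S2) and (S3), while Theorem \ref{WEP} needs no extra hypothesis.

\begin{question}
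Is the lifting property stable under small perturbations for all separable C$^*$-algebras?
\end{question}

\end{document}
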